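\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\title{Definite state surfaces and the double branched covers of adequate links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boileau, Boyer and Gordon proved that a strongly quasipositive link is definite if its double branched cover is an $L$-space. We extend this theorem to a class of spanning surfaces that need not be orientable. The class contains the all-$A$ state surface of a diagram whenever the state graph can be two-coloured so that all monochromatic cycles separate the Turaev surface. For several large families of diagrams we deduce that the double branched cover is an $L$-space only when the link is alternating. One family consists of the diagrams whose state graphs have no non-separating cycle of length at most three. Another consists of the adequate diagrams made of two alternating tangles, with any number of strands.
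\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec: intro}

All links will be oriented links in $S^3$, and all diagrams and spanning surfaces will be connected. Spanning surfaces may be non-orientable. We write $\Sigma_n(L)$ for the canonical $n$-fold cyclic branched cover of $L$, and normalise the signature $\sigma(L)$ to be $-2$ on the positive trefoil. Heegaard Floer homology has $\mathbb Z/2$ coefficients. An $L$-space over $\mathbb Z$ is an $L$-space over $\mathbb Z/2$, so our obstructions hold over $\mathbb Z$ as well.

Boyer, Gordon and Hu \cite{BGH} determine the Seifert links that have an $L$-space cyclic branched cover, and close by asking for which hyperbolic links $\Sigma_2(L)$ is an $L$-space. Their results suggest that this is the decisive case: if $\Sigma_2(L)$ is not an $L$-space, then perhaps no cyclic branched cover of the prime link $L$ is. Non-split alternating links have $L$-space double covers, and so do quasi-alternating links \cite{OS1}. In the other direction, the main general obstruction is due to Boileau, Boyer and Gordon \cite[Theorem 1.1]{BBG}: a strongly quasipositive link with an $L$-space cover $\Sigma_n(L)$ is definite. Their argument uses a Seifert surface which is isotopic to a complex curve in $B^4$.

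Here we show that for $n=2$ the same conclusion holds for many non-orientable surfaces. The gain is that a link and its mirror image can both bound such a surface. The two resulting constraints are then incompatible unless the link is alternating.

To state the results, let $D$ be a diagram, let $G_A$ and $G_B$ be the graphs of its all-$A$ and all-$B$ states, and let $T(D)$ be its Turaev surface, of genus $g(D)$. Both graphs are embedded in $T(D)$, and we call a cycle {\it separating} if it separates $T(D)$. A state circle is {\it two-sided} if crossings are attached to it on both sides. These notions are reviewed in Section \ref{sec: states}.

\begin{thm}
\label{thm: main}
Let $D$ be a diagram of a link $L$. Suppose that each of $G_A$ and $G_B$ satisfies at least one of the following conditions:
\begin{enumerate}[leftmargin=*]
\item[{\rm (a)}] every cycle of length at most $3$ is separating;
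\item[{\rm (b)}] every cycle that passes only through two-sided circles is separating;
\item[{\rm (c)}] the graph is bipartite.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item[{\rm (1)}] $\Sigma_2(L)$ is an $L$-space;
\item[{\rm (2)}] $g(D) = 0$;
\item[{\rm (3)}] $L$ is a non-split alternating link;
\item[{\rm (4)}] $\Sigma_{2^a}(L)$ is an $L$-space for some $a \ge 1$.
\end{enumerate}
\end{thm}

Recall that $D$ is {\it adequate} if neither state graph has a loop \cite{LT}. Khovanov showed that adequate non-alternating knots have thick Khovanov homology \cite{Kh}, so they are not quasi-alternating. Thickness does not decide the $L$-space question, as the torus knots $T(3,4)$ and $T(3,5)$ show. Theorem \ref{thm: main} decides it for every adequate diagram in which, in each of the two states, no crossing joins two two-sided circles. The following case needs no hypothesis beyond adequacy.

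\begin{cor}
\label{cor: two tangles}
Let $D$ be a non-alternating diagram obtained by gluing two connected alternating tangle diagrams along $2k$ endpoints, $k \ge 2$. If $D$ is adequate, then $\Sigma_2(L)$ is not an $L$-space.
\end{cor}

For $k = 2$ this covers the semi-alternating links of \cite{LT}. The double cover is then split along a torus, and can be studied with the gluing theorem of \cite{HRW}. For general $k$ it is split along a surface of genus $k-1$, and we know of no comparable gluing theorem.

Theorem \ref{thm: main} comes from a statement about a single state. A colouring of the vertices of $G_A$ with two colours will be called {\it good} if every monochromatic cycle is separating. Let $s_A$ be the number of circles in the all-$A$ state and $n_+$ the number of positive crossings.

\begin{thm}
\label{thm: one state}
Let $D$ be a diagram of $L$ such that $G_A$ has a good colouring. If $\Sigma_2(L)$ is an $L$-space, then the all-$A$ state surface is definite and
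$$\sigma(L) = s_A - n_+ - 1.$$
\end{thm}

The inequality $\sigma \ge s_A - n_+ - 1$ holds for all knot diagrams, as shown by Dasbach and Lowrance \cite{DL}. When $G_A$ is bipartite the diagram can be oriented to be positive, and Theorem \ref{thm: one state} is then a case of \cite[Theorem 1.1]{BBG}.

The surfaces to which our argument applies are the following. Let $M$ be the unknotted M\"obius band with one half twist, of the same handedness as the two half twists of the positive Hopf band.

\begin{defn}
\label{def: subpositive}
A spanning surface $S \subset S^3$ is {\it subpositive} if bands can be attached to it in $S^3$ so that the result is a boundary connected sum of quasipositive Seifert surfaces and copies of $M$.
\end{defn}

Write $W(S)$ for the double cover of $B^4$ branched over $S$, with the interior of $S$ pushed into the interior of $B^4$.

\begin{thm}
\label{thm: definite}
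If $L$ bounds a subpositive surface $S$ and $\Sigma_2(L)$ is an $L$-space, then $W(S)$ is negative definite.
\end{thm}

Together with Greene's characterisation of alternating links by definite surfaces \cite{Gr} (see also Howie \cite{Ho}), this gives a Floer-theoretic characterisation.

\begin{cor}
\label{cor: characterisation}
A non-split link $L$ is alternating if and only if $\Sigma_2(L)$ is an $L$-space and both $L$ and its mirror image bound subpositive surfaces.
\end{cor}

The Floer-theoretic ingredient in Theorem \ref{thm: definite} is the argument by which Ozsv\'ath and Szab\'o showed that symplectic fillings of $L$-spaces are negative definite \cite[Theorem 1.4]{OS2}. What is new is the embedding of $W(S)$ in a K\"ahler surface, and the colouring criterion that produces this embedding for state surfaces. We do not settle the question for all adequate links, and we prove nothing about orders or foliations; Section \ref{sec: questions} describes what is left.

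\subsection*{Organisation of paper}
Section \ref{sec: states} reviews state surfaces and computes $b_2^+$ of their double branched covers. Theorem \ref{thm: definite} is proved in Section \ref{sec: subpositive}. In Section \ref{sec: colourings} we show that a good colouring makes the state surface subpositive, and construct good colourings. The other results above are deduced in Section \ref{sec: proofs}. Section \ref{sec: questions} discusses the hypotheses and some open questions.

\section{State surfaces and their double branched covers}
\label{sec: states}

\subsection{State pictures}
Let $D \subset S^2 \subset S^3$ be a diagram with $c$ crossings, $n_+$ positive and $n_-$ negative. The {\it $A$-smoothing} of a crossing is the smoothing which is compatible with the orientations of the two strands when these are chosen to make the crossing positive. The other smoothing is the {\it $B$-smoothing}. Changing all crossings gives a diagram $D^*$ of the mirror image and interchanges $A$ and $B$.

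Give every crossing the $A$-smoothing, and record its position by a {\it chord} joining the two new arcs. The result is a connected union of $s_A$ disjoint circles and $c$ disjoint chords, with the chords meeting the circles only at their ends. We call any such union a {\it state picture}. Every state picture comes from a diagram. The graph $G_A$ has a vertex for each circle and an edge for each chord. A {\it cycle} is an embedded closed path in this graph, so loops and pairs of parallel edges are cycles of lengths $1$ and $2$.

The graph $G_A$ is planar. Indeed, the chords lying in one complementary region of the circles span a planar graph. These graphs are joined at single vertices in the pattern of a tree, because each circle separates $S^2$.

A circle is {\it one-sided} if one of the two discs it bounds in $S^2$ contains no chord, and {\it two-sided} otherwise. In the first case, connectedness implies that the interior of that disc misses the picture.

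\subsection{The Turaev surface}
Shade the complementary regions of the circles alternately, and orient each circle as part of the boundary of the shaded regions. Surgery in $S^2$ along a chord respects these orientations. So an abstract disc for each circle, together with an untwisted band for each chord, forms an oriented surface with spine $G_A$. Its boundary components correspond to the $s_B$ circles of the all-$B$ state. Capping them with discs gives the {\it Turaev surface} $T(D)$ \cite{Tu, DFKLS}, whose genus satisfies
\begin{equation}
\label{eqn: genus}
2g(D) = c + 2 - s_A - s_B.
\end{equation}
The graphs $G_A$ and $G_B$ are dual cellularly embedded graphs in $T(D)$, and $T(D^*)$ is the same surface with their roles exchanged. We have $g(D) = 0$ if and only if $D$ is a connected sum of alternating diagrams \cite{Tu, DFKLS}.

\subsection{The state surface}
The circles of the picture bound disjoint discs in the ball below $S^2$, and these discs are unique up to isotopy. Joining them by a half-twisted band at each crossing gives the {\it state surface} $S_A$. It is a spanning surface for $L$, and
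$$b_1(S_A) = c - s_A + 1.$$
As an abstract surface, $S_A$ is obtained from the oriented surface above by giving each band a half twist. Hence $S_A$ is orientable if and only if $G_A$ is bipartite.

Two circles joined by two chords give the positive Hopf band. Its double branched cover is the disc bundle over $S^2$ of Euler number $-2$. One circle with one chord gives $M$, and $W(M)$ is the disc bundle of Euler number $-1$, that is, $\CPb$ with an open ball removed.

\begin{lemma}
\label{lemma: b+}
If $\Sigma_2(L)$ is a rational homology sphere, then
$$2\,b_2^+(W(S_A)) = \sigma(L) + n_+ - s_A + 1.$$
\end{lemma}

\begin{proof}
For a spanning surface $S$, let $L'$ be the parallel copy of $L$ obtained by pushing $L$ into $S$. Gordon and Litherland \cite{GL} show that
$$b_2(W(S)) = b_1(S) \quad \mbox{and} \quad \sigma(W(S)) = \sigma(L) + \tfrac12 \operatorname{lk}(L, L').$$
The framing given by $S_A$ is the blackboard framing away from the crossings. At each crossing it differs from that framing by a negative half twist on each of the two strands. Thus
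$$\operatorname{lk}(L,L') = (n_+ - n_-) - c = -2n_-.$$
(As a check on signs, this vanishes for a positive diagram, and it gives $\sigma(W(M)) = -1$.) The intersection form of $W(S_A)$ is non-degenerate, since the boundary is a rational homology sphere. Therefore
$$2b_2^+ = b_2 + \sigma(W(S_A)) = (c - s_A + 1) + \sigma(L) - n_-,$$
which is the stated formula.
\end{proof}

\section{Subpositive surfaces}
\label{sec: subpositive}

\subsection{Strategy and results}
We do not show that $W(S)$ is a symplectic filling. It is enough to place it smoothly inside a closed K\"ahler surface. We use the following two theorems.

\begin{thm}[Lisca--Mati\'c \cite{LM}]
\label{thm: LM}
Every Stein domain of real dimension $4$ has an orientation-preserving smooth embedding in a closed K\"ahler surface.
\end{thm}

\begin{thm}[Ozsv\'ath--Szab\'o \cite{OS3, OS4}]
\label{thm: OS}
A closed symplectic $4$-manifold cannot be written as $X_1 \cup_Y X_2$ with $Y$ an $L$-space, $b_2^+(X_1) > 0$ and $b_2^+(X_2) > 0$.
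\end{thm}

Indeed, such a $Y$ is an admissible cut, so the invariant of the closed manifold factors through $HF_{red}(Y) = 0$ \cite{OS3}. On the other hand, the invariant of the canonical spin$^c$ structure is $\pm 1$ \cite[Theorem 1.1]{OS4}.

\subsection{Embedding the branched cover}

\begin{lemma}
\label{lemma: embedding}
If $S$ is subpositive, then $W(S)$ has an orientation-preserving embedding in $Z \,\#\, m\CPb$, for some Stein domain $Z$ and some $m \ge 0$.
\end{lemma}

\begin{proof}
Attach bands to $S$ to obtain a surface $S^+$ which is a boundary connected sum of quasipositive surfaces $Q_1, \ldots, Q_r$ and $m$ copies of $M$. Push $S$ deeper into $B^4$ than the added bands. Then $(B^4, S^+)$ contains a smaller ball meeting the branch set in a pushed-in copy of $S$. Hence $W(S) \subset W(S^+)$.

A sphere which exhibits a boundary connected sum bounds a $3$-ball in $B^4$ meeting the pushed-in surface in a trivial arc. The double branched cover of this ball is a ball. It follows that
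$$W(S^+) \cong W(Q_1) \,\natural \cdots \natural\, W(Q_r) \,\natural\, W(M) \,\natural \cdots \natural\, W(M) \cong Z \,\#\, m\CPb,$$
where $Z = W(Q_1) \,\natural \cdots \natural\, W(Q_r)$. A pushed-in quasipositive surface is a positive braided surface, so each $W(Q_i)$ is a Stein domain \cite{LP}. A boundary connected sum of Stein domains is obtained by attaching $1$-handles, and is again Stein \cite{El}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: definite}]
Take $Z$ and $m$ from Lemma \ref{lemma: embedding}. Let $Z_0$ be the Milnor fibre of $x^2 + y^3 + z^7$, a Stein domain with $b_2^+ = 2$. By Theorem \ref{thm: LM}, $Z \,\natural\, Z_0$ embeds in a closed K\"ahler surface. Blow up $m$ points of $Z$, and call the resulting K\"ahler surface $X$. It contains disjoint copies of $W(S)$ and $Z_0$. Thus
$$X = W(S) \cup_{\Sigma_2(L)} X_2 \quad \mbox{with} \quad b_2^+(X_2) \ge 2.$$
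Since $\Sigma_2(L)$ is an $L$-space, Theorem \ref{thm: OS} gives $b_2^+(W(S)) = 0$. The intersection form of $W(S)$ is non-degenerate, so it is negative definite.
\end{proof}

\section{Good colourings of state graphs}
\label{sec: colourings}

\subsection{Strategy and results}
This section proves the following two statements.

\begin{prop}
\label{prop: good implies subpositive}
If $G_A$ has a good colouring, then $S_A$ is subpositive.
\end{prop}

\begin{prop}
\label{prop: existence}
If $G_A$ satisfies one of the conditions {\rm (a)}, {\rm (b)}, {\rm (c)} of Theorem \ref{thm: main}, then it has a good colouring.
\end{prop}

For the first, we merge adjacent circles of the same colour by adding untwisted bands. Every chord with ends of equal colour then becomes a loop. The hypothesis on cycles allows each loop to be split off as a copy of $M$, and the remaining pieces are Seifert surfaces of positive diagrams.

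\subsection{Splitting off M\"obius bands}
Let $e$ be a chord with both ends on a circle $C$, and let $\alpha$ and $\beta$ be the two components of $C \setminus \partial e$. We call $e$ a {\it trivial loop} if $\alpha$ and $\beta$ lie in different components of the set obtained from the picture by deleting $e$ together with its ends.

\begin{lemma}
\label{lemma: splitting}
Suppose that the circles of a state picture are two-coloured, and that each chord either joins circles of different colours or is a trivial loop. Then the state surface is a boundary connected sum of quasipositive surfaces and copies of $M$.
\end{lemma}

\begin{proof}
We induct on the number of loops. If there are none, the state graph is bipartite and the state surface is orientable. Orient its boundary accordingly. Each $A$-smoothing is then the oriented smoothing. So all crossings are positive, and the surface is the one given by Seifert's algorithm. It is quasipositive by a theorem of Rudolph \cite{Ru} and Nakamura \cite{Na}.

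Now let $e$ be a trivial loop, with $C$, $\alpha$ and $\beta$ as above. Delete from the picture $e$ and a small open arc of $C$ about each end of $e$. The picture was connected, so exactly two components $P_\alpha$ and $P_\beta$ remain. They contain the shortened arcs $\alpha$ and $\beta$ respectively.

The part of the picture outside $P_\alpha$ is connected, so it lies in one component of $S^2 \setminus P_\alpha$. The corresponding boundary curve $\gamma_\alpha$ of a regular neighbourhood of $P_\alpha$ meets the picture in exactly two points, both on $C$. It separates $P_\alpha$ from $e \cup P_\beta$. Define $\gamma_\beta$ in the same way, disjoint from $\gamma_\alpha$.

Complete $\gamma_\alpha$ and $\gamma_\beta$ to disjoint spheres by adding discs above and below $S^2$. The state discs can be chosen so that each sphere meets the state surface in one arc, lying in the disc bounded by $C$. The part between the spheres is the state surface of one circle with one chord. So the state surface is a boundary connected sum
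$$S_\alpha \,\natural\, M \,\natural\, S_\beta,$$
where $S_\alpha$ is the state surface of the picture obtained from $P_\alpha$ by closing $\alpha$ to a circle, and similarly for $S_\beta$.

These two pictures inherit colourings and have fewer loops. Their loops are still trivial, since a path using the closing arc can be rerouted in the original picture along the rest of $C$. The inductive hypothesis therefore applies to both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: good implies subpositive}]
Fix a good colouring. Let $H \subset G_A$ be the spanning subgraph whose edges are those with ends of equal colour, loops included. Let $F$ be a maximal forest in $H$. For each chord $e \in F$ draw a parallel arc $e'$ in $S^2$, so that $e$, $e'$ and two short arcs of state circles bound an empty rectangle.

Attach to $S_A$ an untwisted band along each $e'$, lying just below $S^2$, and call the result $S^+$. Because $F$ is a forest, the state discs and the new bands form a disjoint union of discs in the lower ball. Their boundaries are the circles obtained from the state circles by surgery along the arcs $e'$. Hence $S^+$ is the state surface of the picture $\mathcal P^+$ consisting of these circles and all the original chords. The circles of $\mathcal P^+$ correspond to the components of $H$, and so inherit colours. A chord outside $H$ joins circles of different colours, while a chord of $H$ is a loop. By Lemma \ref{lemma: splitting}, it suffices to show that these loops are trivial.

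Perform the same construction in $T(D)$, by drawing each $e'$ alongside the edge $e$. The vertex discs of $G_A$ and thin bands along the arcs $e'$ form disjoint discs in $T(D)$. There is one for each circle of $\mathcal P^+$, and the ends of the chords occur around it in the same cyclic order as on that circle. This embeds the state graph of $\mathcal P^+$ in $T(D)$.

Let $e \in H$, with ends on the circle $C$ of $\mathcal P^+$. Let $\ell_e \subset T(D)$ be the closed curve formed by $e$ and an arc across the disc of $C$. If $e \in F$, then $\ell_e$ bounds a thin disc between $e$ and $e'$. If $e \notin F$, then $\ell_e$ is homologous to the unique cycle in $F \cup e$. This cycle is monochromatic, and hence separating. In both cases $\ell_e$ is null-homologous.

Suppose that $e$ is not a trivial loop. Then some path in $\mathcal P^+$ joins the two components of $C \setminus \partial e$ and misses $e$. We may assume that it meets $C$ only at its endpoints. The corresponding path in $T(D)$, closed up across the disc of $C$, crosses $\ell_e$ exactly once. This is impossible for a null-homologous curve $\ell_e$.
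\end{proof}

\subsection{Existence of good colourings}
Condition (a) is matched to the following theorem on planar graphs. It is due to Thomassen, and was rediscovered in this form by Knauer, Rambaud and Ueckerdt.

\begin{thm}[\cite{Th, KRU}]
\label{thm: Thomassen}
The vertices of a simple planar graph can be divided into two sets, neither of which induces a subgraph containing a cycle of length greater than $3$.
\end{thm}

Condition (b) requires one more observation.

\begin{lemma}
\label{lemma: one-sided}
A cycle of $G_A$ which passes only through one-sided circles is separating.
\end{lemma}

\begin{proof}
The empty discs bounded by the circles of the cycle, together with thin bands along its chords, form an annulus $N \subset S^2$. The corresponding discs and bands form a copy of $N$ in $T(D)$, whose core is the given cycle. In both surfaces the other chords lie outside the interior of $N$, and they are attached at the same points of $\partial N$.

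A closed path in $G_A$ can be traced in either surface. Its mod $2$ intersection number with the core of $N$ is the parity of the number of times it passes through $N$ from one boundary component to the other. This parity is the same in both surfaces, and it is even in $S^2$. Closed paths in $G_A$ generate $H_1(T(D); \mathbb Z/2)$. So the core of $N$ is null-homologous mod $2$ in $T(D)$, and it separates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: existence}]
Suppose (a) holds. Apply Theorem \ref{thm: Thomassen} to the simple planar graph underlying $G_A$. A cycle of length at least $4$ in $G_A$ gives a cycle of the same length in that graph. So all monochromatic cycles have length at most $3$, and they separate by hypothesis.

Suppose (b) holds. Colour the two-sided circles black and the one-sided circles white. Black cycles separate by hypothesis, and white cycles by Lemma \ref{lemma: one-sided}.

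If (c) holds, a proper two-colouring has no monochromatic cycles.
\end{proof}

\section{\texorpdfstring{$L$}{L}-space double branched covers}
\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: one state}]
The surface $S_A$ is subpositive by Proposition \ref{prop: good implies subpositive}, so $W(S_A)$ is negative definite by Theorem \ref{thm: definite}. Up to sign, its intersection form is the Gordon--Litherland form of $S_A$ \cite{GL}, so $S_A$ is definite. The formula for $\sigma(L)$ follows from Lemma \ref{lemma: b+}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: existence}, both state graphs have good colourings. This is all that we use.

Assume (1). The orientation reversal of an $L$-space is an $L$-space, so Theorem \ref{thm: one state} applies to both $D$ and $D^*$. It gives
$$\sigma(L) = s_A - n_+ - 1 \quad \mbox{and} \quad -\sigma(L) = s_B - n_- - 1.$$
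Adding these, we find $s_A + s_B = c + 2$. By (\ref{eqn: genus}) this is (2).

If (2) holds, then $D$ is a connected sum of connected alternating diagrams, which gives (3). That (3) implies (1) is \cite[Lemma 3.2 and Proposition 3.3]{OS1}.

Clearly (1) implies (4). For the converse, $\Sigma_{2^{a+1}}(L)$ is the double cover of $\Sigma_{2^a}(L)$ branched over the lift of $L$ that is determined by a lifted Seifert surface. Hendricks, Lidman and Lipshitz \cite{HLL} show that if such a cover is an $L$-space, then so is its base. Induction on $a$ gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: two tangles}]
Number the common endpoints $1, \ldots, 2k$ in cyclic order. A connected alternating tangle diagram has $2k$ boundary faces, one between each pair of consecutive endpoints. Its all-$A$ state traces the faces of one checkerboard colour, and its all-$B$ state traces those of the other. So, apart from circles bounding interior faces, one state joins the endpoints in the pattern $(1,2), (3,4), \ldots$ and the other in the pattern $(2,3), (4,5), \ldots, (2k,1)$.

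If the $A$-states of the two tangles had the same pattern, then $D$ would be alternating. So they have opposite patterns, and the all-$A$ state of $D$ has a single circle through all $2k$ endpoints. Its other circles bound faces and are one-sided. A cycle through two-sided circles alone would therefore be a loop, and adequacy excludes loops. Hence $G_A$ satisfies (b), and the same argument applies to $G_B$.

Of the $c+2$ faces of $D$, exactly $2k$ meet both tangles. Each of the others gives one circle in one of the two states. Thus $s_A + s_B = (c + 2 - 2k) + 2$, and $g(D) = k - 1 > 0$. Theorem \ref{thm: main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: characterisation}]
In an alternating diagram all state circles are one-sided. So (b) holds for $D$ and $D^*$, and both all-$A$ state surfaces are subpositive. The double cover is an $L$-space by \cite{OS1}.

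Conversely, by Theorem \ref{thm: definite}, $L$ has both a positive definite and a negative definite spanning surface. A non-split link with this property is alternating \cite[Theorem 1.1]{Gr}.
\end{proof}

\section{The \texorpdfstring{$L$}{L}-space question for adequate links}
\label{sec: questions}

\subsection{Necessity of the hypotheses}
Some hypothesis is needed on each of the two states in Theorem \ref{thm: main}. A positive braid diagram of $T(3,4)$ or $T(3,5)$ has $G_A$ bipartite. These knots are not alternating, but their double branched covers are elliptic, and hence are $L$-spaces.

A non-separating loop is monochromatic in every colouring, so a good colouring forces adequacy, apart from nugatory crossings. Adequacy is not enough to provide one. Suppose that three circles are joined in pairs by two chords each, and that all three resulting cycles of length $2$ are non-separating. Two of the circles must have the same colour, so no colouring is good. Our argument does not reach such diagrams. The following question therefore remains open when a state graph has non-separating cycles of length $2$ or $3$.

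\begin{question}
\label{question: adequate}
If $L$ has an adequate diagram and $\Sigma_2(L)$ is an $L$-space, must $L$ be alternating?
\end{question}

By the proof of Theorem \ref{thm: main}, it would suffice to prove Theorem \ref{thm: one state} for all diagrams in which $G_A$ has no loops.

\subsection{Orders, foliations and higher covers}
Let $L$ be a prime non-alternating link satisfying the hypotheses of Theorem \ref{thm: main}. The $L$-space conjecture \cite{BGW, Juh} predicts that $\Sigma_2(L)$ has a co-orientable taut foliation and a left-orderable fundamental group. A positive answer to the question of \cite{BGH} on passing from the double cover to the others would extend this to all cyclic branched covers of $L$. Theorem \ref{thm: main} confirms the Floer-theoretic part of this prediction for the canonical covers of $2$-power degree.

\begin{question}
Let $L$ be a prime link as in Corollary \ref{cor: two tangles}. Is the fundamental group of every cyclic branched cover of $L$ left-orderable?
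\end{question}

\begin{thebibliography}{DFKLS}

\bibitem[BBG]{BBG} M. Boileau, S. Boyer and C. McA. Gordon, {\it Branched covers of quasi-positive links and L-spaces}, J. Topol. {\bf 12} (2019), 536--576.

\bibitem[BGH]{BGH} S. Boyer, C. McA. Gordon and Y. Hu, {\it Cyclic branched covers of Seifert links and properties related to the $ADE$ link conjecture}, arXiv:2402.15914.

\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, {\it On L-spaces and left-orderable fundamental groups}, Math. Ann. {\bf 356} (2013), 1213--1245.

\bibitem[DFKLS]{DFKLS} O. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin and N. Stoltzfus, {\it The Jones polynomial and graphs on surfaces}, J. Combin. Theory Ser. B {\bf 98} (2008), 384--399.

\bibitem[DL]{DL} O. Dasbach and A. Lowrance, {\it Turaev genus, knot signature, and the knot homology concordance invariants}, Proc. Amer. Math. Soc. {\bf 139} (2011), 2631--2645.

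\bibitem[El]{El} Y. Eliashberg, {\it Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. {\bf 1} (1990), 29--46.

\bibitem[GL]{GL} C. McA. Gordon and R. Litherland, {\it On the signature of a link}, Invent. Math. {\bf 47} (1978), 53--69.

\bibitem[Gr]{Gr} J. Greene, {\it Alternating links and definite surfaces}, Duke Math. J. {\bf 166} (2017), 2133--2151.

\bibitem[HRW]{HRW} J. Hanselman, J. Rasmussen and L. Watson, {\it Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. {\bf 37} (2024), 391--498.

\bibitem[HLL]{HLL} K. Hendricks, T. Lidman and R. Lipshitz, {\it Rank inequalities for the Heegaard Floer homology of branched covers}, Doc. Math. {\bf 27} (2022), 581--612.

\bibitem[Ho]{Ho} J. Howie, {\it A characterisation of alternating knot exteriors}, Geom. Topol. {\bf 21} (2017), 2353--2371.

\bibitem[Juh]{Juh} A. Juh\'asz, {\it A survey of Heegaard Floer homology}, in New ideas in low dimensional topology, World Scientific, 2015, 237--296.

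\bibitem[Kh]{Kh} M. Khovanov, {\it Patterns in knot cohomology I}, Experiment. Math. {\bf 12} (2003), 365--374.

\bibitem[KRU]{KRU} K. Knauer, C. Rambaud and T. Ueckerdt, {\it Partitioning a planar graph into two triangle-forests}, preprint, 2024.

\bibitem[LT]{LT} W. B. R. Lickorish and M. Thistlethwaite, {\it Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. {\bf 63} (1988), 527--539.

\bibitem[LM]{LM} P. Lisca and G. Mati\'c, {\it Tight contact structures and Seiberg--Witten invariants}, Invent. Math. {\bf 129} (1997), 509--525.

\bibitem[LP]{LP} A. Loi and R. Piergallini, {\it Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. {\bf 143} (2001), 325--348.

\bibitem[Na]{Na} T. Nakamura, {\it Four-genus and unknotting number of positive knots and links}, Osaka J. Math. {\bf 37} (2000), 441--451.

\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, {\it On the Heegaard Floer homology of branched double-covers}, Adv. Math. {\bf 194} (2005), 1--33.

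\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic disks and genus bounds}, Geom. Topol. {\bf 8} (2004), 311--334.

\bibitem[OS3]{OS3} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. {\bf 202} (2006), 326--400.

\bibitem[OS4]{OS4} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic triangle invariants and symplectic four-manifolds}, Duke Math. J. {\bf 121} (2004), 1--34.

\bibitem[Ru]{Ru} L. Rudolph, {\it Positive links are strongly quasipositive}, Geom. Topol. Monogr. {\bf 2} (1999), 555--562.

\bibitem[Th]{Th} C. Thomassen, {\it Decomposing a planar graph into degenerate graphs}, J. Combin. Theory Ser. B {\bf 65} (1995), 305--314.

\bibitem[Tu]{Tu} V. Turaev, {\it A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. {\bf 33} (1987), 203--225.

\end{thebibliography}

\end{document}
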